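\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bZ}{\bm Z}
\newcommand{\F}{\mathbb F}

\title{A Short Proof of the Exact Memory--Rate Tradeoff for Three-User
Secure Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fang, Liu, and
Kang that determines the memory--rate tradeoff of secure coded caching
for three users and every number $N\ge2$ of files. The low-memory and
high-memory converses both follow from estimates of one quantity, the
entropy of one user's cache given the observation of another user who
requests the same file. The three-file corner $(M,R)=(3/2,2)$,
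originally obtained from tabulated matrices and rank computations, is a
case of a polynomial construction that attains $(N/2,2)$ for every $N$.
In this construction, three padded messages sum to zero, so the server
sends only two. The proof uses elementary entropy inequalities and
one-time pads, and it assumes no earlier result on caching.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In secure coded caching, a single broadcast must deliver to each user
the file it asks for and keep all other files secret from that user.
The users have caches, which are filled before any request is made.
The problem is to find the least broadcast rate $R$ for each cache
size $M$. Fang, Liu, and Kang \cite{flk2026three} recently solved it
for three users and any number $N$ of files. Their proof has separate
converse arguments for low and high memory, uses a specially designed
ternary code for $N=3$, and takes the other achievable points from
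\cite{flk2025ends}. We prove the same theorem in full, with one
converse argument and with codes whose decoding and security can be
read from their definitions.

\subsection{Related Work}

The shared-link caching model is due to Maddah-Ali and Niesen
\cite{man2014}. Ravindrakumar et al.\ \cite{rpkp2018} added the
secrecy requirement and met it with one-time pads and ramp secret
sharing \cite{blakley1985}. Their results include the bounds $M\ge1$
and $R\ge1$ and the three-user point $(1,3)$. Fang et al.\
\cite{flk2025ends} found both ends of the tradeoff for any number of
users. With three users, their schemes attain $((N+1)/2,3/2)$ and
$(2N-2,1)$, and also $(1,2)$ when $N=2$. The last scheme shares
$W_1+W_2$ additively among the caches and divides the coefficient of
each file among the users who request it. Our rate-two code extends
that idea to more files.

The closest work is \cite{flk2026three}, which to our knowledge
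contains the only earlier proof of the theorem. Our converse owes
several ideas to it: the placement parameters $p$ and $q$, the three
inequalities for these parameters and their combination into the
low-memory line, the symmetry comparison of two cache pairs, and the
use of the demands $(1,1,n)$ at high memory. Symmetrization is a
standard reduction, described by Tian \cite{tian2018}. Conditioning on
the observation of one fixed user, and bounding what remains by $M-1$
and $R-1$, also appears in the study of joint file and demand privacy
in \cite{flk2026joint}. We prove each of these facts where it is needed.

\subsection{Results}

Theorem~\ref{thm:main} below is the main theorem of
\cite{flk2026three}, in the same model and for arbitrary randomized
codes. Our contribution is to replace the three longest parts of its
proof.

First, the three-file corner is attained in \cite{flk2026three} with a
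table of syndromes, a table of hyperplanes, twelve $2\times2$ defect
blocks whose ranks must be checked, and a duality argument on quotient
spaces. Theorem~\ref{thm:rate-two} attains it with the polynomial
$x-m$, where $m$ is the index of the unrequested file, or zero if there
is none. No matrix is needed. The code works over $\F_5$ instead of
$\F_3$, which does not affect the tradeoff.

Second, the central low-memory inequality is obtained in
\cite{flk2026three} from uncrossing identities, an observation budget,
a file-residual comparison, a three-core bound, and a tail aggregation.
Lemma~\ref{lem:sumdiff} obtains it by adding two estimates, one for the
sum and one for the difference of two conditional entropies.

Third, the star and pivot lemmas of the high-memory converse are no
longer needed. That line follows by keeping a mutual information that
the low-memory argument discards, and the same calculation covers $N=2$.
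The equality conditions that \cite{flk2026three} derives in addition to
its main theorem are not used or reproved here.

\subsection{Proof Ideas}

Let $X$ be the broadcast for the demand $(1,1,2)$, let $Z_k$ be the
cache of user $k$, and consider
\[
 s=H(Z_2\mid Z_1,X),\qquad t=H(Z_3\mid Z_1,X).
\]
User 1 knows nothing about files $2,\ldots,N$, so all that the other
caches would tell it about those files must fit within $s$ and $t$.
This bounds $s$ and $s+t$ from below. Symmetry turns $s-t$ into a
difference of two conditional broadcast entropies, each of which is
easy to estimate. In the other direction, $s$ is at most $M-1$ less the
information that caches 1 and 2 have in common. At small rates this
common information is large, because both users can nearly predict the
broadcasts for all demands $(1,1,n)$.

For the construction, the caches hold shares of $N-1$ weighted sums of
the files. From its shares, each user computes a pad. A polynomial that
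vanishes at the unrequested indices makes the sum of the three pads a
combination of the requested files alone. The three padded messages can
then be made to sum to zero.

Sections~\ref{sec:model} and~\ref{sec:prelim} give the model and two
standard tools. Section~\ref{sec:local} estimates $s$, and
Section~\ref{sec:code} presents the rate-two code.
Sections~\ref{sec:low} and~\ref{sec:high} derive the two general lines
and finish the proof. Appendix~\ref{app:known} verifies the previously
known corners.

\section{Model and Exact Boundary}\label{sec:model}

Write $[n]=\{1,\ldots,n\}$. The files $W_1,\ldots,W_N$, with $N\ge2$,
are independent and uniform on a finite alphabet $\mathcal W$ of size
at least two. \emph{All logarithms have base $|\mathcal W|$}, so that
$H(W_n)=1$. A set or range in a subscript denotes a tuple, as in
$W_{2:N}=(W_2,\ldots,W_N)$.

A code consists of three caches $\bZ=(Z_1,Z_2,Z_3)$ and one broadcast
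$X_{\bm d}=X_{d_1d_2d_3}$ for each public demand $\bm d\in[N]^3$. These
are finite-valued functions of the library and of one random variable
$S$ that is independent of the library. For all $\bm d$ and $k$ they
satisfy
\begin{align}
 H(W_{d_k}\mid Z_k,X_{\bm d})&=0,\label{eq:decode}\\
 I(W_{[N]\setminus\{d_k\}};Z_k,X_{\bm d})&=0.\label{eq:secure}
\end{align}
We call a demand nonconstant when it names at least two files.

An \emph{$(M,R)$ code} is a code whose cache alphabets have logarithmic
size at most $M$ and whose broadcast alphabets have logarithmic size at
most $R$. In such a code, $H(Z_k)\le M$ and $H(X_{\bm d})\le R$. The
pair $(M,R)$ is achievable if an $(M+\epsilon,R+\epsilon)$ code exists
for every $\epsilon>0$, and $R^\star_{N,3}(M)$ is the infimum of the
rates achievable with memory $M$. A non-strict linear inequality that
holds for every $(M,R)$ code holds for every achievable pair, by
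letting $\epsilon\downarrow0$.

\subsection{Exact Boundary}

\begin{theorem}[Three-User Tradeoff \cite{flk2026three}]\label{thm:main}
Let $N\ge2$. If $M<1$, then $R^\star_{N,3}(M)=+\infty$. If $M\ge1$, then
\[
 R^\star_{N,3}(M)=
 \begin{cases}
 \max\{3-M,\ 1\},&N=2,\\[1mm]
 \max\left\{5-2M,\ \dfrac72-M,\ 2-\dfrac M4,\ 1\right\},&N=3,\\[3mm]
 \max\left\{\dfrac{3(N-M)}{N-1},\ \dfrac{5N-7-M}{3N-5},\ 1\right\},&N\ge4.
 \end{cases}
\]
\end{theorem}

\section{Symmetry and Recovery}\label{sec:prelim}

\subsection{Symmetric Placement}

Several codes can be run side by side, on independent parts of the
files and with independent randomness. Entropies add over the parts, so
the combined code again satisfies \eqref{eq:decode} and
\eqref{eq:secure}. This gives memory sharing and the following reduction.

\begin{proposition}[Symmetrization]\label{prop:sym}
If an $(M,R)$ code exists, then one exists in which
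$H(W_{\mathcal I},Z_{\mathcal K})$ depends only on $|\mathcal I|$ and
$|\mathcal K|$, for $\mathcal I\subseteq[N]$ and $\mathcal K\subseteq[3]$.
\end{proposition}

\begin{proof}
Run side by side the $6N!$ codes obtained from the given one by
permuting the names of the files and of the users. In units of the new
file size, the result is an $(M,R)$ code. Its value of
$H(W_{\mathcal I},Z_{\mathcal K})$ is the average of the original values
$H(W_{\pi(\mathcal I)},Z_{\sigma(\mathcal K)})$ over all pairs of
permutations $(\pi,\sigma)$.
\end{proof}

In every converse argument we fix such a symmetric $(M,R)$ code. As in
\cite{flk2026three}, define $p$ and, when $N\ge3$, $q$ by
\begin{equation}
 H(W_b\mid W_a,Z_1,Z_2)=1-p,\qquad
 H(W_c\mid W_a,W_b,\bZ)=1-q,
 \label{eq:pq}
\end{equation}
where $a,b,c$ are distinct. By symmetry the choice of indices does not
matter, and both parameters lie in $[0,1]$.

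\subsection{Entropy Left After Decoding}

If $A$ is a function of $(U,V)$, the two expansions of $H(A,U\mid V)$ give
\begin{equation}
 H(U\mid V)=H(A\mid V)+H(U\mid A,V)\ge H(A\mid V).
 \label{eq:peel}
\end{equation}

\begin{lemma}[Residual Budgets]\label{lem:budget}
For every nonconstant demand $\bm d$ and every user $k$,
\[
 H(Z_k\mid W_{d_k},X_{\bm d})\le M-1,\qquad
 H(X_{\bm d}\mid W_{d_k},Z_k)\le R-1.
\]
In particular, $M\ge1$ and $R\ge1$.
\end{lemma}

\begin{proof}
Some user does not request $W_{d_k}$ under $\bm d$, so
\eqref{eq:secure} gives $H(W_{d_k}\mid X_{\bm d})=1$. There is also a
demand under which user $k$ does not request this file, so
$H(W_{d_k}\mid Z_k)=1$. Apply \eqref{eq:peel} with $A=W_{d_k}$ and with
$Z_k,X_{\bm d}$ in the roles of $U,V$, in both orders.
\end{proof}

\section{Local Converse Bounds}\label{sec:local}

\subsection{Distinct Requests}

A small rate forces the placement parameters to be large.

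\begin{lemma}[Successive Decoding]\label{lem:distinct}
We have $p\ge2-R$. If $N\ge3$, then also $p+q\ge3-R$.
\end{lemma}

\begin{proof}
Let $Y=X_{123}$ if $N\ge3$ and $Y=X_{122}$ if $N=2$. By
Lemma~\ref{lem:budget} for user 1, and by \eqref{eq:peel} with $A=W_2$,
\[
 R-1\ge H(Y\mid W_1,Z_1,Z_2)=(1-p)+H(Y\mid W_1,W_2,Z_1,Z_2).
\]
The last term is nonnegative. If $N\ge3$, it is at least
$H(Y\mid W_1,W_2,\bZ)\ge H(W_3\mid W_1,W_2,\bZ)=1-q$, because user 3
decodes $W_3$.
\end{proof}

\subsection{One Observation Under a Repeated Demand}

For the rest of the converse, put
\[
 X=X_{112},\qquad O=(Z_1,X),\qquad
 s=H(Z_2\mid O),\qquad t=H(Z_3\mid O).
\]
The observation $O$ determines $W_1$, and $(O,Z_3)$ determines $W_2$ as
well. Security at user 1 gives $H(W_{2:N}\mid O)=N-1$. Hence every
finite-valued $U$ satisfies
\begin{equation}
 H(U\mid O)\ge I(W_{2:N};U\mid O)
 \ge\sum_{n=2}^N\bigl(1-H(W_n\mid O,U)\bigr).
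 \label{eq:count}
\end{equation}

\begin{lemma}[Cache-Pair Bound]\label{lem:pair}
For every $N\ge2$,
\begin{equation}
 (N-1)p\le s\le M-1-I(Z_1;Z_2\mid W_1,X).
 \label{eq:pair}
\end{equation}
\end{lemma}

\begin{proof}
Take $U=Z_2$ in \eqref{eq:count}. Since $(O,Z_2)$ determines
$(W_1,Z_1,Z_2)$, every summand is at least $p$. For the upper bound,
write
\[
 s=H(Z_2\mid W_1,Z_1,X)=H(Z_2\mid W_1,X)-I(Z_1;Z_2\mid W_1,X)
\]
and apply Lemma~\ref{lem:budget} to user 2.
\end{proof}

The third cache gives a second lower bound on $s$.

\begin{lemma}[Sum and Difference]\label{lem:sumdiff}
For every $N\ge3$,
\begin{align}
 s+t&\ge1+p+(N-2)q,\label{eq:sum}\\
 s-t&\ge2-R-q.\label{eq:diff}
\end{align}
Consequently,
\begin{equation}
 2M+R\ge5+p+(N-3)q.
 \label{eq:core}
\end{equation}
\end{lemma}

\begin{proof}
The sum is $s+t=H(Z_2,Z_3\mid O)+I(Z_2;Z_3\mid O)$. Take $U=(Z_2,Z_3)$
in \eqref{eq:count}. Now $(O,U)$ determines $(W_1,W_2,\bZ)$, so the
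summand for $n=2$ is one and each other summand is at least $q$. Thus
$H(Z_2,Z_3\mid O)\ge1+(N-2)q$. Because $(O,Z_3)$ determines $W_2$,
\[
 I(Z_2;Z_3\mid O)\ge I(Z_2;W_2\mid O)=1-H(W_2\mid O,Z_2)\ge p.
\]
This proves \eqref{eq:sum}.

For the difference, insert the decoded files and cancel
$H(W_1,Z_1,Z_2)=H(W_2,Z_1,Z_3)$, which holds by symmetry:
\begin{align*}
 s-t&=H(W_1,Z_1,Z_2,X)-H(W_2,Z_1,Z_3,X)\\
    &=H(X\mid W_1,Z_1,Z_2)-H(X\mid W_2,Z_1,Z_3).
\end{align*}
The subtracted term is at most $R-1$, by Lemma~\ref{lem:budget} for
user 3. Since that user decodes $W_2$,
\[
 H(X\mid W_1,Z_1,Z_2)\ge H(X\mid W_1,W_3,\bZ)
 \ge H(W_2\mid W_1,W_3,\bZ)=1-q.
\]
This proves \eqref{eq:diff}. Adding \eqref{eq:sum} and \eqref{eq:diff},
and using $s\le M-1$ from \eqref{eq:pair}, gives \eqref{eq:core}.
\end{proof}

\subsection{The Three-File Corner}

When $N=3$, inequality \eqref{eq:core} reads $2M+R\ge5+p$. The two
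estimates $p\ge0$ and $p\ge2-R$ give, respectively,
\begin{equation}
 2M+R\ge5,\qquad M+R\ge\frac72.
 \label{eq:three}
\end{equation}
Both are equalities at $(3/2,2)$. We next construct a code at that point.

\section{A Polynomial Construction at \texorpdfstring{$(N/2,2)$}{(N/2,2)}}
\label{sec:code}

\subsection{Shares and a Security Criterion}

Let $\F$ be a prime field with more than $N$ elements, so that
$1,\ldots,N$ are distinct and nonzero in $\F$. Each file is uniform on
$\F^2$, and a field symbol therefore counts as half a file. We use two
classical ways to share a vector $U=(u_1,u_2)\in\F^2$ among the users.
Every sharing is made with fresh randomness.

\emph{Additive shares} are vectors $A_1,A_2,A_3\in\F^2$, chosen
uniformly subject to $A_1+A_2+A_3=U$. Given $U$, any two of them are
independent and uniform.

\emph{Ramp shares} are the symbols $(b_1,b_2,b_3)=(u_1+r,\,u_2+r,\,r)$,
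with $r$ uniform on $\F$. Given $U$, each one is uniform. With
$e_1=(1,0)$, $e_2=(0,1)$, and $e_3=(-1,-1)$, we have
\begin{equation}
 b_1e_1+b_2e_2+b_3e_3=U.
 \label{eq:ramp}
\end{equation}
A ramp share thus also gives its holder a summand of $U$, at half the
storage cost.

\begin{lemma}[Security Criterion]\label{lem:criterion}
Fix $\bm d$ and $k$. Suppose that $X_{\bm d}$ is a function of
$(W_{d_k},Z_k,V)$ for some random variable $V$, possibly constant, such
that $(Z_k,V)$ is independent of the library. Then \eqref{eq:secure} holds.
\end{lemma}

\begin{proof}
The unrequested tuple, the file $W_{d_k}$, and the pair $(Z_k,V)$ are
mutually independent. The observation $(Z_k,X_{\bm d})$ is a function
of the last two.
\end{proof}

\subsection{A Three-File Example}

Let $N=3$ and $\F=\F_5$. User $k$ stores three symbols: an additive
share $A_k$ of $W_1+2W_2+3W_3$ and a ramp share $b_k$ of $W_1+W_2+W_3$.
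For any $m\in\F$ it can compute $K_k=A_k-mb_ke_k$, and
\[
 K_1+K_2+K_3=(1-m)W_1+(2-m)W_2+(3-m)W_3.
\]
For the demand $(1,1,2)$, take $m=3$. Then the messages
\[
 K_1+W_1,\qquad K_2+W_1,\qquad K_3+W_2
\]
sum to zero. For the demand $(1,2,3)$, take $m=0$, so that $K_1-W_1$,
$K_2-2W_2$, and $K_3-3W_3$ sum to zero. In both cases the server sends
two of the messages, the users infer the third, and user $k$ removes
the pad $K_k$ from its own message.

\subsection{Placement, Delivery, and Security}

\begin{theorem}[Rate-Two Code]\label{thm:rate-two}
For every $N\ge2$ there is an $(N/2,2)$ code.
\end{theorem}

\begin{proof}
\emph{Placement.} Put $U_i=\sum_{n=1}^Nn^iW_n$ for $0\le i\le N-2$.
User $k$ stores an additive share $A_k$ of $U_{N-2}$ and a ramp share
$b_{i,k}$ of $U_i$ for each $0\le i\le N-3$. The cache has $N$ symbols,
so $M=N/2$. It is uniform for every value of the library, and hence
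independent of the library.

\emph{Delivery.} A constant demand is served by sending the requested
file, which is secure by Lemma~\ref{lem:criterion} with constant $V$.
Otherwise the set $J=\{d_1,d_2,d_3\}$ has two or three elements. Define
the monic polynomial
\[
 f(x)=x^{|J|-2}\prod_{n\in[N]\setminus J}(x-n)
     =x^{N-2}+\sum_{i=0}^{N-3}f_ix^i.
\]
For $n\in[N]$, we have $f(n)\ne0$ exactly when $n\in J$. Let
$\mu_k\in\{1,2\}$ be the number of users who request file $d_k$, and set
\[
 K_k=A_k+\sum_{i=0}^{N-3}f_ib_{i,k}e_k,\qquad
 Y_k=K_k-\frac{f(d_k)}{\mu_k}W_{d_k}.
\]
By \eqref{eq:ramp},
\[
 \sum_{k=1}^3K_k=U_{N-2}+\sum_{i=0}^{N-3}f_iU_i
 =\sum_{n=1}^Nf(n)W_n=\sum_{k=1}^3\frac{f(d_k)}{\mu_k}W_{d_k}.
\]
Therefore $Y_1+Y_2+Y_3=0$. The server sends $X_{\bm d}=(Y_1,Y_2)$, so $R=2$.

\emph{Decoding.} User $k$ obtains $Y_k$ from the broadcast and $K_k$
from its cache. Their difference is a known nonzero multiple of $W_{d_k}$.

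\emph{Security.} Fix $k$ and choose $j\ne k$. The broadcast is a
function of $(Y_k,Y_j)$, and hence of $(W_{d_k},Z_k,Y_j)$. Given the
library, all ramp shares, and $A_k$, the vector $A_j$ is uniform, and so
is its translate $Y_j$. Thus $Y_j$ is independent of $(W_{[N]},Z_k)$.
Since $Z_k$ is independent of the library, so is $(Z_k,Y_j)$, and
Lemma~\ref{lem:criterion} applies with $V=Y_j$.
\end{proof}

Theorem~\ref{thm:main} needs this code only for $N=2$ and $N=3$.

\section{The General Low-Memory Bound}\label{sec:low}

Let $N\ge4$. We eliminate $p$ and $q$ as in \cite{flk2026three}.
Lemmas~\ref{lem:distinct} and~\ref{lem:pair} give $p+q\ge3-R$ and
$p\le(M-1)/(N-1)$. Substituting these into \eqref{eq:core} gives
\begin{align*}
 2(M-1)&\ge(3-R)+(N-3)(p+q)-(N-4)p\\
       &\ge(N-2)(3-R)-\frac{N-4}{N-1}(M-1).
\end{align*}
Since $2+\frac{N-4}{N-1}=\frac{3(N-2)}{N-1}$, this says that
$3(M-1)\ge(N-1)(3-R)$, or
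\begin{equation}
 3M+(N-1)R\ge3N.
 \label{eq:low}
\end{equation}

\section{High-Memory Converse}\label{sec:high}

\subsection{The Information Common to Two Caches}

So far we have dropped the mutual information in \eqref{eq:pair}.
Estimating it gives the last line of the boundary.

\begin{lemma}[Cache Overlap]\label{lem:overlap}
For every $N\ge2$,
\[
 I(Z_1;Z_2\mid W_1,X)\ge(N-2)(3-2R).
\]
\end{lemma}

\begin{proof}
The case $N=2$ is trivial. For $N\ge3$, put $C=(W_1,X)$ and
$T=(X_{113},\ldots,X_{11N})$. Security at user 3 makes $(W_1,W_{3:N})$
independent of $(Z_3,X)$, whereas $(Z_3,T)$ determines $W_{3:N}$. Hence
\[
 H(T\mid C)\ge H(T\mid C,Z_3)\ge H(W_{3:N}\mid C,Z_3)=N-2.
\]
Users 1 and 2 request $W_1$ in each of the $N-2$ demands that make up
$T$. Lemma~\ref{lem:budget} therefore gives
$H(T\mid C,Z_k)\le(N-2)(R-1)$ for $k=1,2$. It follows that
\begin{align*}
 I(Z_1;Z_2\mid C)&=I(Z_1;Z_2,T\mid C)-I(Z_1;T\mid C,Z_2)\\
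 &\ge I(Z_1;T\mid C)-H(T\mid C,Z_2)\\
 &=H(T\mid C)-H(T\mid C,Z_1)-H(T\mid C,Z_2)\\
 &\ge(N-2)\bigl(1-2(R-1)\bigr).\qedhere
\end{align*}
\end{proof}

Insert this estimate and $p\ge2-R$ into \eqref{eq:pair}. The result is
$M-1\ge(N-1)(2-R)+(N-2)(3-2R)$, that is,
\begin{equation}
 M+(3N-5)R\ge5N-7\qquad(N\ge2).
 \label{eq:high}
\end{equation}
For $N=2$ this is $M+R\ge3$, and for $N=3$ it is $M+4R\ge8$.

\subsection{Completion of the Exact Tradeoff}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:budget} excludes $M<1$ and gives $R\ge1$. Together with
\eqref{eq:three}, \eqref{eq:low}, and \eqref{eq:high}, it shows that
every term in each stated maximum is a lower bound on $R^\star_{N,3}(M)$.

Theorem~\ref{thm:rate-two} and Appendix~\ref{app:known} give codes,
all with file alphabet $\F^2$, at
\[
 (1,3),\qquad \left(\frac N2,2\right),\qquad
 \left(\frac{N+1}2,\frac32\right),\qquad(2N-2,1).
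\]
Running copies side by side attains their rational convex combinations.
The definition of achievability then gives all convex combinations. In
each row below, both endpoints satisfy the listed bound with equality,
so the segment between them is optimal.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\toprule
Files&Left endpoint&Right endpoint&Bound\\
\midrule
$N=2$&$(1,2)$&$(2,1)$&$M+R\ge3$\\
$N=3$&$(1,3)$&$(3/2,2)$&$2M+R\ge5$\\
$N=3$&$(3/2,2)$&$(2,3/2)$&$M+R\ge7/2$\\
$N\ge4$&$(1,3)$&$((N+1)/2,3/2)$&$3M+(N-1)R\ge3N$\\
$N\ge3$&$((N+1)/2,3/2)$&$(2N-2,1)$&$M+(3N-5)R\ge5N-7$\\
\bottomrule
\end{tabular}
\end{center}
For each $N$, these segments cover $1\le M\le2N-2$. Beyond that range,
the $(2N-2,1)$ code meets the bound $R\ge1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The sloped parts of the three-user boundary all come from the entropy
$H(Z_2\mid Z_1,X_{112})$. Counting the files hidden from user 1 bounds
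it from below, and the memory budget less the overlap of two caches
bounds it from above. The three-file corner and the two-file point
$(1,2)$ are instances of one rate-two code, in which a polynomial
removes the unrequested files from the sum of the users' pads.

\appendices
\section{Codes for the Previously Known Corners}\label{app:known}

The first point below is due to \cite{rpkp2018} and the other two to
\cite{flk2025ends}. Saving memory by caching differences follows
\cite{flk2025ends,flk2026joint}. We express the codes through the
shares of Section~\ref{sec:code}. Each code serves all demands, and all
keys are uniform and independent of one another, of the library, and of
the shares.

\subsection*{The Point $(1,3)$}

User $k$ stores a key $S_k\in\F^2$, and the server sends $W_{d_k}+S_k$
for $k=1,2,3$. Each user subtracts its key. The two messages for the
other users are padded by keys that it does not hold, so
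Lemma~\ref{lem:criterion} applies with these two messages as $V$.

\subsection*{The Point $((N+1)/2,3/2)$}

Let $b_{n,1},b_{n,2},b_{n,3}$ be ramp shares of $W_n$. For fixed $k$,
the two differences $b_{n,j}-b_{n,k}$, $j\ne k$, are functions of $W_n$.
They also determine it, since \eqref{eq:ramp} and $e_1+e_2+e_3=0$ give
$W_n=\sum_{j\ne k}(b_{n,j}-b_{n,k})e_j$.

Draw keys $S_{12},S_{13},S_{23}\in\F$ and put $S_{jk}=-S_{kj}$. User $k$
stores $b_{n,k}-b_{N,k}$ for $n<N$ and the two keys $S_{kj}$, $j\ne k$.
These $N+1$ symbols involve one share of each file, so they are
independent of the library. For $j\ne k$, define
\begin{align*}
 Y_{kj}&=b_{d_k,j}-b_{d_j,k}+S_{kj}\\
 &=\bigl[b_{d_k,j}-b_{d_k,k}\bigr]+\bigl[b_{d_k,k}-b_{d_j,k}+S_{kj}\bigr].
\end{align*}
As $Y_{jk}=-Y_{kj}$, the server sends only the three symbols
$Y_{12},Y_{13},Y_{23}$. User $k$ computes the second bracket from its
cache. It thereby learns the first bracket for both $j\ne k$ and
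recovers $W_{d_k}$. The same formula shows that these two symbols
$Y_{kj}$ are functions of $(W_{d_k},Z_k)$. The third symbol is padded by
the key that user $k$ does not hold, and it serves as $V$ in
Lemma~\ref{lem:criterion}.

\subsection*{The Point $(2N-2,1)$}

Let $A_{n,1},A_{n,2},A_{n,3}$ be additive shares of $W_n$. User $k$
stores the $2N-2$ vectors $A_{n,j}-A_{N,j}$ with $n<N$ and $j\ne k$.
They involve two shares of each file, so the cache is independent of
the library. The server sends the single vector
\[
 X_{\bm d}=\sum_{j=1}^3A_{d_j,j}
 =W_{d_k}+\sum_{j\ne k}\bigl(A_{d_j,j}-A_{d_k,j}\bigr).
\]
The last sum is a function of $Z_k$. Hence user $k$ decodes, and
Lemma~\ref{lem:criterion} applies with constant $V$.

\end{document}
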